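\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
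\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Collision of a rigid body in a liquid crystal]{Finite-time collision of a rigid body\\ in a nematic liquid crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that a nematic liquid crystal, modeled by the three-dimensional simplified Ericksen-Leslie system, can pull a rigid ball into the wall of a spherical container in finite time, with no-slip conditions and without external forces. The anchoring on the ball is H\"older continuous, smooth away from one point and arbitrarily close to a constant. If the director is free on the wall, then every weak solution for which this point starts close enough to the wall collides, without any symmetry assumption. If the director is anchored on both surfaces, then the threshold for collisions is the H\"older exponent $1/2$. Anchorings with point defects are critical: they allow no collision, but the distance may decay doubly exponentially. The director takes its values in an open hemisphere throughout.
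\end{abstract}

\maketitle

\section{Introduction}

In the continuum theory of Ericksen \cite{Eri} and Leslie \cite{Les}, a nematic liquid crystal is an incompressible fluid carrying a unit vector field $d$, the director, whose distortion produces an elastic stress. A simplified form of their equations goes back to Lin \cite{Lin} and to Lin and Liu \cite{LL}. On a fixed domain, its strong solutions were studied by Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS}. Lin and Wang \cite{LW} constructed global weak solutions in three dimensions for directors with values in a hemisphere.

Binz, Brandt, Hieber and Roy \cite{BBHR} coupled this model to a moving rigid body, imposing Neumann conditions on the director. They proved local strong well-posedness, and for data near a constant equilibrium they obtained global solutions which keep away from the wall. Recently, Brandt and Nguyen \cite{BN} constructed weak solutions for large data, with a hemisphere-valued director and a strong anchoring of finite energy on both surfaces. They bound the time of first contact from below and continue the solution past it by a sticking law. These works leave open whether a contact ever takes place. For $Q$-tensor models with a rigid body, see \cite{GRZ,BHR}.

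The present article answers this question for a ball in a spherical container, and the answer depends on the anchoring. We prove that collisions do occur, and that they can be stable: for a suitable continuous anchoring on the ball and a Neumann condition on the wall, \emph{every} weak solution starting in an open set of configurations reaches the wall in finite time. In the setting of \cite{BN}, collisions occur for an anchoring which is H\"older continuous with every exponent below $1/2$, and they never occur for exponents above $1/2$. Surface point defects lie exactly on the borderline. Finally, in the setting of \cite{BBHR}, we exclude collisions without a smallness assumption.

The behavior of a Newtonian fluid is different. Hesla \cite{Hes} and Hillairet \cite{Hil} in two dimensions, and Hillairet and Takahashi \cite{HT09} in three dimensions, showed that the viscous drag keeps a disk or a ball from reaching the wall. This is known as the no-collision paradox; see \cite{BHPS} for an ellipse. Collisions have been produced by singular external forces \cite{Sta}, by boundaries of unbounded curvature \cite{GVH}, by slip \cite{GVHW}, and by grazing motions in special containers \cite{HT10}. None of these features is present here. The singular force is generated by the liquid crystal itself, out of an arbitrarily small amount of energy.

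Elastic forces on immersed particles are the basis of the self-assembly of liquid crystal colloids, for which we refer to \cite{PSLW,Stark}. Our results determine when such forces overcome lubrication.

Let us describe the argument. If $\delta$ denotes the distance to the wall and $L=\log(1/\delta)$, then the test function method of \cite{Hil,GVH,HT09} shows that $L'$ is proportional to the attractive force $F$, up to controlled errors. A bounded force thus closes the gap at most exponentially, a force of order $L$ at most doubly exponentially, and a force which is superlinear in $L$ can close it in finite time. We estimate $F$ by Rellich identities and by a comparison lemma in the gap. The latter uses the hemisphere condition in the spirit of Hildebrandt, Kaul and Widman \cite{HKW} and of J\"ager and Kaul \cite{JK}.

The main difficulty in the absence of symmetry is that $F$ is large only while the singular point of the anchoring faces the wall, and the ball is free to turn. We control the tilt $p$ by a second test function, built from the lubrication profile for tangential motions of O'Neill and Stewartson \cite{OS}. A comparison of the two drag coefficients gives $Lp'\approx-2pL'$. Hence $Lp$ stays bounded, and this is enough to make $F$ superlinear in $L$.

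The paper has the following structure. Section~\ref{sec:main} contains the model and the main results. In Section~\ref{sec:hydro}, we derive the equations for the distance and the tilt, and Section~\ref{sec:elastic} provides the estimates of the elastic force. Collisions are excluded for regular anchorings in Section~\ref{sec:nocoll}, and they are established in Section~\ref{sec:coll}. Section~\ref{sec:ex} constructs the weak solutions to which the collision results apply.

\section{Description of the model and main results}\label{sec:main}

Let $\cO=\{X\in\R^3:|X|<R\}$ with $R>1$. The body $\cS(t)$ is the closed unit ball with center $h(t)$, orientation $Q(t)\in\mathrm{SO}(3)$ and angular velocity $\Omega(t)$, so $Q'y=\Omega\times Qy$. We set
\[
 \cF(t)\coloneqq\cO\setminus\cS(t),\qquad \delta(t)\coloneqq\dist(\cS(t),\del\cO)=R-1-|h(t)|,
\]
and we denote the outer unit normal of $\cF(t)$ by $\nu$. All densities and material constants equal one. With $(\nabla d\odot\nabla d)_{ij}=\del_id\cdot\del_jd$, the velocity $u$, the pressure $\Pi$ and the director $d$ satisfy
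\begin{equation}\label{eq:EL}
\left\{
\begin{aligned}
 \del_tu+(u\cdot\nabla)u+\nabla\Pi&=\Delta u-\mdiv(\nabla d\odot\nabla d),\qquad \mdiv u=0,\\
 \del_td+(u\cdot\nabla)d&=\tau\coloneqq\Delta d+|\nabla d|^2d,\qquad |d|=1,
\end{aligned}
\right.
\end{equation}
in $\cF(t)$. The stress is $\Sigma=\nabla u+(\nabla u)^\top-\Pi\Id-\nabla d\odot\nabla d$, and the ball, with mass $m_\cS$ and moment of inertia $J$, obeys
\begin{equation}\label{eq:Newton}
 m_\cS h''=-\int_{\del\cS(t)}\Sigma\nu\rd\Gamma,\qquad J\Omega'=-\int_{\del\cS(t)}(X-h)\times\Sigma\nu\rd\Gamma .
\end{equation}
We impose the no-slip conditions $u=0$ on $\del\cO$ and $u=h'+\Omega\times(X-h)$ on $\del\cS(t)$, and we extend $u$ to $\cS(t)$ by the latter formula.

A surface is called \emph{free} if $\del_\nu d=0$ on it. The wall is \emph{anchored} if $d=g_\cO$ on $\del\cO$, and the body is anchored if $d(t,h(t)+Q(t)y)=g_\cS(y)$ for $y\in\bS^2$, where $g_\cO$ and $g_\cS$ are given. We consider three cases:
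\begin{enumerate}
 \item[(N)] both surfaces are free, as in \cite{BBHR};
 \item[(M)] the body is anchored and the wall is free;
 \item[(D)] both surfaces are anchored, as in \cite{BN}.
\end{enumerate}
The anchored part of $\del\cF(t)$ is denoted by $\Gamma_a$. We fix $c\in(0,1)$ and set $\bS^2_c\coloneqq\{d\in\bS^2:d_3\ge c\}$. Norms without an index are $\rL^2$-norms in space. The energy and the dissipation are
\[
 \rE\coloneqq\frac12\int_\cO|u|^2+\frac12\int_{\cF}|\nabla d|^2,\qquad \cD\coloneqq\int_\cO|\nabla u|^2+\int_\cF|\tau|^2 .
\]
The initial data consist of a configuration with $\delta(0)>0$, a field $u_0\in\rL^2_\sigma(\cO)$ which is rigid on $\cS(0)$, and a map $d_0\in\rH^1(\cF(0);\bS^2_c)$ satisfying the anchoring conditions. Their energy is $\rE_0$.

\begin{defn}\label{def:weak}
Let $0<T\le\infty$. A \emph{weak solution} on $[0,T)$ consists of a Lipschitz motion $(h,Q)$ with $\delta>0$ on $[0,T)$, a solenoidal field $u\in\rL^\infty(0,T;\rL^2(\cO))\cap\rL^2(0,T;\rH^1_0(\cO))$ which equals the rigid velocity on $\cS(t)$, a map $d\in\rL^\infty(0,T;\rH^1(\cF(\cdot);\bS^2_c))$ satisfying the anchoring conditions, and a square integrable field $\tau$, with the following properties.
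\begin{enumerate}[(i)]
 \item We have $\del_td+(u\cdot\nabla)d=\tau$ in the sense of distributions and $d(0)=d_0$. For almost every $t$ and all $w\in\rH^1\cap\rL^\infty(\cF(t))$ vanishing on $\Gamma_a$,
 \begin{equation}\label{eq:tension}
  \int_\cF\nabla d:\nabla w=\int_\cF\bigl(|\nabla d|^2d-\tau\bigr)\cdot w .
 \end{equation}
 \item For every solenoidal $\varphi\in\rC_c^\infty([0,T)\times\cO)$ which is rigid in a neighborhood of the moving body,
 \begin{equation}\label{eq:momentum}
  \int_\cO u_0\cdot\varphi(0)+\int_0^T\!\!\int_\cO\bigl(u\cdot\del_t\varphi+(u\otimes u-\nabla u):\nabla\varphi\bigr)+\int_0^T\cE[\varphi]=0,
 \end{equation}
 where $\cE[\varphi]\coloneqq\int_\cF\nabla d\odot\nabla d:\nabla\varphi$.
 \item For almost every $t$, we have $\rE(t)+\int_0^t\cD\le\rE_0$.
\end{enumerate}
We say that the solution \emph{collides} if $T<\infty$ and $\delta(t)\to0$ as $t\to T$.
\end{defn}

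\begin{rem}\label{rem:classes}
In case (D), the main theorem of \cite{BN} provides a solution which either exists on $[0,\infty)$ or collides, and which has all the above properties, except that $d_3\ge0$ is asserted in place of $d_3\ge c$. The stronger bound is inherited from the data. Indeed, transport a fixed $\bS^2_c$-valued $\rH^1$-extension of $g_\cS$ with the body. Then $\del_td+(u\cdot\nabla)d=\mathbf 1_\cF\tau$ in $\cO$, so $\del_td\in\rL^2(0,T;\rL^{3/2}(\cO))$, and the chain rule and \eqref{eq:tension} yield $\frac{\mathrm d}{\mathrm dt}\int_\cO(c-d_3)_+^2\le0$. In case (N), the strong solutions of \cite{BBHR} with $d_0\in\bS^2_c$ are weak solutions, by the energy identity and the maximum principle.
\end{rem}

We write $d[\theta]\coloneqq(\sin\theta,0,\cos\theta)$ and call directors of this form \emph{planar}. The next result supplies the solutions which are not covered by Remark~\ref{rem:classes}.

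\begin{prop}\label{prop:ex}
In cases \textup{(M)} and \textup{(D)}, for all initial data with a planar director, there is a weak solution which either exists on $[0,\infty)$ or collides. If the data are invariant under all orthogonal maps fixing a unit vector $e$, then the solution can be chosen such that $Q$ is constant and $h(t)\in\R e$.
\end{prop}

Our first main result is the stable occurrence of collisions. Fix $n_0\in\bS^2$ and let
\begin{equation}\label{eq:gA}
 g_\cS(y)\coloneqq d\bigl[\eps\rho^{1/10}\sin(\rho^{-1/2})\bigr],\qquad\rho=|y-n_0|,
\end{equation}
where $\eps>0$ is any number so small that $g_\cS$ takes its values in $\bS^2_c$. This map is H\"older continuous and smooth away from $n_0$. It has an extension of energy $O(\eps^2)$, see \eqref{eq:extA}. Its singular point is located at $P(t)\coloneqq h(t)+Q(t)n_0$.

\begin{thm}\label{thm:A}
Consider case \textup{(M)} with the anchoring \eqref{eq:gA}. For every $M>0$, there are $\eta,C>0$ such that every weak solution on $[0,T)$ with
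\[
 \rE_0\le M\qquad\text{and}\qquad\dist(P(0),\del\cO)<\eta
\]
satisfies $T\le C\log(1/\delta(0))$. In particular, the solutions from Proposition~\ref{prop:ex} with such data collide.
\end{thm}

The second main result shows that some irregularity of the anchoring is necessary. We say that an anchoring map $g$ has \emph{point defects} if it is locally Lipschitz outside a finite set $A$ and $|\nabla g|\le C/\dist(\cdot,A)$. This is the behavior of a surface vortex.

\begin{thm}\label{thm:B}
For every weak solution on $[0,T)$, the following holds with a constant $C$ depending only on the data.
\begin{enumerate}[(a)]
 \item In cases \textup{(M)} and \textup{(D)}, if the anchoring maps are of class $\rC^\alpha$ with $\alpha>1/2$, then $\delta(t)\ge\exp(-C(1+t))$ for all $t<T$.
 \item In case \textup{(N)}, and in cases \textup{(M)} and \textup{(D)} if the anchoring maps have point defects, we have $\delta(t)\ge\exp(-C\exp(Ct))$ for all $t<T$.
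\end{enumerate}
\end{thm}

The third result shows that both hypotheses are sharp in case (D). Fix a unit vector $e$, and let $r$ be the distance from the axis $\R e$. For $\beta\ge0$, $\kappa\in(0,1)$ and a smooth cut-off function $\chi_0$ which equals one near zero, let
\begin{equation}\label{eq:gC}
 \vartheta(r)\coloneqq\eps\chi_0(r)\,r\,|\log r|^\beta\sin(\kappa/r).
\end{equation}
We define $g_\cO$ and $g_\cS$ to be $d[\vartheta(r)]$ on the hemispheres around $-Re$ and $-e$, respectively, and $d[0]$ elsewhere. These maps have the modulus of continuity $Cs^{1/2}|\log s|^\beta$, and their gradients are bounded by $C|\log r|^\beta/r$.

\begin{thm}\label{thm:C}
For every $\beta\ge0$, there are $\kappa$ and $\chi_0$ such that for all small $\eps>0$ and all $M>0$, there exist $\eta,C>0$ with the following property. Consider a weak solution on $[0,T)$ in case \textup{(D)} with the anchoring \eqref{eq:gC}, such that $Q\equiv\Id$, $h(t)\in\R e$, $h(0)\cdot e<0$, $\delta(0)<\eta$ and $\rE_0\le M$.
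\begin{enumerate}[(a)]
 \item If $\beta>0$, then $T\le C|\log\delta(0)|^{-2\beta}$.
 \item If $\beta=0$, then $\delta(t)\le\exp(-\exp(t/C))$ for all $t<T$.
\end{enumerate}
There are such solutions with $u_0=0$ and $\rE_0=O(\eps^2)$ which collide if $\beta>0$ and exist on $[0,\infty)$ if $\beta=0$.
\end{thm}

Together with Remark~\ref{rem:classes}, the last two theorems give the following.

\begin{cor}
In case \textup{(D)}, if the anchoring is of class $\rC^\alpha$ with $\alpha>1/2$, then all initial data admit a weak solution on $[0,\infty)$, and no weak solution collides. For every $\alpha<1/2$, there is an anchoring of class $\rC^\alpha$ and a weak solution of arbitrarily small energy which starts from rest and collides.
\end{cor}

\begin{rem}
We do not know whether the collisions in Theorem~\ref{thm:C} persist when the ball may leave the axis or turn. Other shapes, and directors which leave the open hemisphere, are not treated here.
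\end{rem}

\section{The hydrodynamic force}\label{sec:hydro}

In this section, we derive differential equations for the distance and the tilt of the ball. From now on, $r_0\in(0,1/40]$ is a sufficiently small number depending only on $R$ and $c$. The constants in $C$, $O(\cdot)$, $\lesssim$ and $\approx$ may depend on $R$, $c$, $r_0$, the anchoring and a bound $M$ for $\rE_0$, but not on $t$ or $\delta$. We assume $\delta<\delta_*$, where $\delta_*$ is small in terms of these quantities, and we set
\[
 L\coloneqq\log(1/\delta),\qquad\mu\coloneqq1-1/R,\qquad c_0\coloneqq\mu^2/(6\pi).
\]

\subsection{Geometry of the gap and test fields}

Let $e\coloneqq-h/|h|$. We use orthonormal coordinates $(x,z)\in\R^2\times\R$ with origin at the wall point $-Re$ and with the $z$-axis along $e$. Vectors orthogonal to $e$ are called horizontal, $v_x$ is the horizontal part of a vector $v$, and $r=|x|$. With $\gamma_0=R-\sqrt{R^2-r^2}$ and $\gamma_1=1-\sqrt{1-r^2}$, the \emph{neck} is
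\[
 \cN\coloneqq\{r<r_0,\ \gamma_0<z<\delta+\gamma_1\}.
\]
Its width and the relative height are
\[
 H\coloneqq\delta+\gamma_1-\gamma_0=H_0+O(r^4),\qquad H_0\coloneqq\delta+\tfrac{\mu}{2}r^2\le H,\qquad s\coloneqq(z-\gamma_0)/H .
\]
We have $|\nabla H|\le2r$, $|\nabla_xs|\le2r/H$, $|\nabla_x^2s|\lesssim1/H$ and
\begin{equation}\label{eq:basic}
 \int_\cN H^{-1}\lesssim1,\qquad\int_\cN H^{-2}\lesssim L,\qquad\|u/H\|_{\rL^2(\cN)}+|h'|+|\Omega|\lesssim\|\nabla u\| .
\end{equation}

For a horizontal field $\Psi$, the field $\curl(\Psi\times e)=(\del_z\Psi,-\mdiv_x\Psi)$ is solenoidal, and we call $\Psi$ its potential. We use two rigid fields $\xi$. The first one is $\xi^e\coloneqq e$, with potential $\Psi_\xi=-x/2$. The second one depends on a horizontal vector $a$ with $|a|\le1$. For $k\coloneqq\frac{3+\mu}{4}a$, it is given by
\[
 \xi^a\coloneqq\bigl(\tfrac34a-(z-\delta)k,\ k\cdot x\bigr),
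\]
with potential
\[
 \Psi_\xi=\tfrac34\bigl(z-\delta-\tfrac12r^2\bigr)a-\tfrac12(z-\delta)^2k+\tfrac12H_0a-\tfrac\mu4(a\cdot x)x .
\]
Let $q(x)$ and $B(x)$ be the values of $\Psi_\xi$ and $\del_z\Psi_\xi$ at $z=\delta+\gamma_1$. Thus $q=-x/2$ and $B=0$ for $\xi^e$, whereas
\begin{equation}\label{eq:qB}
 q=\tfrac12H_0a-\tfrac\mu4(a\cdot x)x+O(r^4),\qquad B=\tfrac34a+O(r^2)\qquad\text{for }\xi^a .
\end{equation}
In $\cN$, we define
\begin{equation}\label{eq:hermite}
 \Psi\coloneqq(3s^2-2s^3)\,q+(s^3-s^2)HB .
\end{equation}
Let $\varpi(|X-h|)$ be a smooth cut-off which equals one near the body and vanishes near the part of the wall outside the lower cap $\{r<r_0/2\}$. Away from the neck we take $\Psi=\varpi\Psi_\xi$, and we join the two definitions by a radial partition of unity in the gap over $r_0<r<2r_0$. Then $\Psi$ and $\nabla\Psi$ vanish on $\del\cO$, and they agree with $\Psi_\xi$ and $\nabla\Psi_\xi$ on $\del\cS$. Hence $\curl(\Psi\times e)$, extended by $\xi$ to $\cS$, is a solenoidal Lipschitz field which vanishes on $\del\cO$. We call it $\varphi^e$ or $\varphi^a$, respectively.

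In \eqref{eq:hermite}, $\Psi$ is of order $H^{1/2}$ for $\xi^e$ and of order $H$ for $\xi^a$. A derivative in $x$ costs a factor $H^{-1/2}$, and a derivative in $z$ or $\delta$ costs a factor $H^{-1}$. Outside $\cN$, the fields and their derivatives are uniformly bounded. A change of $e$ amounts to a rotation about the center of $\cO$. Consequently, if $|a'|\lesssim\|\nabla u\|$, then both fields satisfy
\begin{equation}\label{eq:phi}
 |\varphi|\lesssim H^{-1/2},\qquad|\nabla\varphi|\lesssim H^{-3/2},\qquad|\del_t\varphi|\lesssim\|\nabla u\|H^{-3/2}\qquad\text{in }\cN,
\end{equation}
and in addition $|\varphi^a|\lesssim1$.

\subsection{The drag coefficients}

Let $V\coloneqq h'_x$ and $U\coloneqq V-\Omega\times e$ be the horizontal velocities of the center and of the lowest point of the ball. We set
\[
 D(\delta)\coloneqq6\pi\int_0^{r_0}\frac{r^3}{H^3}\rd r=\frac1{c_0\delta}+O(L),\qquad\ell(\delta)\coloneqq c_0\int_\delta^1D=L+O(1).
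\]

\begin{lem}\label{lem:drag}
For almost every $t$ with $\delta(t)<\delta_*$, we have
\begin{align*}
 \int_\cO\nabla u:\nabla\varphi^e&=D(\delta)\,\delta'+O\bigl(L^{1/2}\|\nabla u\|\bigr),\\
 \int_\cO\nabla u:\nabla\varphi^a&=\frac{3\pi}{\mu}L\;a\cdot\Bigl(U-\frac V\mu\Bigr)+O\bigl(\|\nabla u\|\bigr).
\end{align*}
\end{lem}

\begin{proof}
In $\cN$, all entries of $\nabla\varphi$ other than $\del_z\varphi_x$ are $O(H^{-1})$ for $\varphi^e$ and $O(H^{-1/2})$ for $\varphi^a$. By \eqref{eq:basic}, they contribute only to the error terms, and so does $\cO\setminus\cN$. Let $u^+$ be the value of $u$ at $z=\delta+\gamma_1$, and let $j\coloneqq\int u_x\rd z$ be the flux through the gap. An integration by parts in $z$ gives
\begin{equation}\label{eq:shear}
 \int_\cN\del_zu_x\cdot\del_z\varphi_x=\int_{r<r_0}\Bigl(\frac{4B}{H}-\frac{6q}{H^2}\Bigr)\cdot u_x^++\Bigl(\frac{12q}{H^3}-\frac{6B}{H^2}\Bigr)\cdot j\rd x .
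\end{equation}
Since $\mdiv u=0$, $h'\cdot e=\delta'$ and rotations are tangent to the ball, we have
\begin{equation}\label{eq:flux}
 -\mdiv_xj=\delta'-V\cdot\nabla\gamma_1 .
\end{equation}

For $\varphi^e$, the first term in \eqref{eq:shear} is $3x\cdot u_x^+/H^2$, which is odd in $x$. The second one is $\nabla\mathfrak p\cdot j$ with $\mathfrak p(r)=\int_r^{r_0}6r'H^{-3}\rd r'$. By \eqref{eq:flux} and parity, its integral is $\delta'\int\mathfrak p\rd x=D(\delta)\delta'$.

For $\varphi^a$, let $\mathfrak p\coloneqq\frac32(a\cdot x)/H_0^2$. It follows from \eqref{eq:qB} that
\[
 \frac{4B}{H}-\frac{6q}{H^2}=\mu\,\mathfrak p\,x+O(1),\qquad\frac{12q}{H^3}-\frac{6B}{H^2}=\nabla\mathfrak p+O(H^{-1}).
\]
Moreover, $u_x^+=U+O(r|\Omega|)$ and $\nabla\gamma_1=x+O(r^3)$, and $\mathfrak p$ is odd. We integrate by parts by means of \eqref{eq:flux}. The remainders and the boundary term at $r=r_0$ are $O(\|\nabla u\|)$, by \eqref{eq:basic} and the trace theorem. Hence \eqref{eq:shear} equals
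\[
 \int_{r<r_0}\mathfrak p\;x\cdot(\mu U-V)\rd x+O(\|\nabla u\|).
\]
The assertion follows from $\int_{r<r_0}H_0^{-2}\,x\otimes x\rd x=(2\pi L/\mu^2+O(1))\Id$.
\end{proof}

\subsection{Equations for the distance and the tilt}

\begin{prop}\label{prop:balance}
Let $I$ be a time interval on which $\delta<\delta_*$. Let $m=Qm_0$ be a unit vector fixed in the body, and set $p\coloneqq m\cdot e$ and $a\coloneqq m-pe$. Then there are locally absolutely continuous functions $\Lambda=L+O(1)$ and $Z=Lp+O(1)$ on $I$, with $\Lambda$ independent of $m$, such that
\begin{align}
 \Lambda'&=-c_0\,\cE[\varphi^e]+O\bigl(1+L\|\nabla u\|^2\bigr),\label{eq:Lambda}\\
 Z'&=p\Lambda'+\frac{\mu}{3\pi}\,\cE[\varphi^a]+O\bigl(1+\|\nabla u\|^2\bigr).\label{eq:Z}
\end{align}
\end{prop}

\begin{proof}
The fields $\varphi^e$ and $\varphi^a$, multiplied by a cut-off in time, may be used in \eqref{eq:momentum}. Indeed, $\Psi$ vanishes to second order on $\del\cO$, and so does $\Psi-\Psi_\xi$ on $\del\cS$. Cutting off these functions in thin boundary layers and mollifying in space and time, we get admissible fields whose first derivatives converge boundedly almost everywhere.

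By \eqref{eq:basic} and \eqref{eq:phi}, both fields satisfy $\int_\cO u\cdot\varphi=O(1)$ and
\[
 \frac{\mathrm d}{\mathrm dt}\int_\cO u\cdot\varphi=-\int_\cO\nabla u:\nabla\varphi+\cE[\varphi]+O\bigl(\|\nabla u\|^2\bigr).
\]
Thus Lemma~\ref{lem:drag} yields \eqref{eq:Lambda} for $\Lambda\coloneqq\ell(\delta)-c_0\int_\cO u\cdot\varphi^e$. Next, $m'=\Omega\times m$ and $e'=-V/(R-1-\delta)$, so
\[
 p'=m\cdot\Bigl(U-V-\frac{V}{R-1-\delta}\Bigr)=a\cdot\Bigl(U-\frac V\mu\Bigr)+O\bigl(\delta\|\nabla u\|\bigr).
\]
By Lemma~\ref{lem:drag}, this means $\Lambda p'=\frac{\mu}{3\pi}\int_\cO\nabla u:\nabla\varphi^a+O(\|\nabla u\|)$. We obtain \eqref{eq:Z} for $Z\coloneqq p\Lambda+\frac{\mu}{3\pi}\int_\cO u\cdot\varphi^a$.
\end{proof}

We take $\delta_*$ so small that $1\le L/2\le\Lambda\le2L$.

\section{The elastic force}\label{sec:elastic}

Throughout this section, we fix a time at which $\rE\le M$, $\tau\in\rL^2(\cF)$ and \eqref{eq:tension} holds. We set
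\[
 \sigma\coloneqq\tfrac12|\nabla d|^2,\qquad\rT\coloneqq\nabla d\odot\nabla d-\sigma\Id ,
\]
so that $\cE[\varphi]=\int_\cF\rT:\nabla\varphi$ for solenoidal $\varphi$.

\begin{lem}\label{lem:hardy}
For all $\psi\in\rH^1\cap\rL^\infty(\cF)$ and all Lipschitz fields $Y$ which vanish on $\Gamma_a$, we have
\begin{align}
 \int_\cF|\nabla d|^2\psi^2&\le\Bigl(1-\frac c2\Bigr)\int_\cF|\nabla\psi|^2+\frac2c\int_\cF|\tau|\psi^2,\label{eq:hardy}\\
 \int_\cF\rT:\nabla Y&=-\int_\cF\tau\cdot(Y\cdot\nabla)d-\int_{\del\cF\setminus\Gamma_a}\sigma\,Y\cdot\nu\rd\Gamma .\label{eq:rellich}
\end{align}
\end{lem}

\begin{proof}
We test the third component of \eqref{eq:tension} with $\psi^2/(d_3-c/2)$. The left-hand side is at most $\int|\nabla\psi|^2$, and $d_3/(d_3-c/2)\ge1/(1-c/2)$. This gives \eqref{eq:hardy}.

Next, we show that $d$ is of class $\rH^2$ away from $\Gamma_a$. Let $\psi\in\rC_c^\infty(\cF)$, let $d^y\coloneqq d(\cdot+y)$ for small $y\in\R^3$, and let $w\coloneqq d^y-d$. Since $d^y\cdot w=-d\cdot w=|w|^2/2$, testing the equations for $d^y$ and $d$ with $\psi^2w$ yields
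\[
 \|\nabla(\psi w)\|^2=\int|\nabla\psi|^2|w|^2+\frac12\int\bigl(|\nabla d^y|^2+|\nabla d|^2\bigr)\psi^2|w|^2-\int(\tau^y-\tau)\cdot\psi^2w .
\]
By \eqref{eq:hardy}, the second term on the right is at most $(1-c/2)\|\nabla(\psi w)\|^2+C\|\tau\|\|\psi w\|_{\rL^4}^2$. The third one is at most $|y|\|\tau\|\|\nabla(\psi^2w)\|$. We interpolate $\rL^4$ between $\rL^2$ and $\rH^1$ and use that $w=O(|y|)$ in $\rL^2$. It follows that $\|\nabla(\psi w)\|/|y|$ is bounded, so $d\in\rH^2_{\mathrm{loc}}(\cF)$.

Near a free boundary point, we pass to normal coordinates and reflect $d$ evenly. This gives \eqref{eq:tension} and \eqref{eq:hardy} in a ball, for a Lipschitz metric. A translation changes the metric by $O(|y|)$. In the above argument, this produces factors $1+O(|y|)$ and one additional term bounded by $C|y|\|\nabla d\|\|\nabla(\psi^2w)\|$, so the conclusion is the same.

Hence $(\mdiv\rT)_i=\tau\cdot\del_id$ in $\cF$, and $\rT\nu=-\sigma\nu$ on the free boundary. This proves \eqref{eq:rellich} if $Y$ vanishes near $\Gamma_a$. The general case follows by a cut-off, because $|Y|\lesssim\dist(\cdot,\Gamma_a)$ and $\rT\in\rL^1(\cF)$.
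\end{proof}

Let $\chi(r)$ be a smooth cut-off on $\cN$ which equals one for $r\le r_0/2$ and vanishes near $r=r_0$. We extend it by zero to $\cF$. The next lemma compares $d$ with an approximate harmonic map in the neck.

\begin{lem}\label{lem:comp}
Consider case \textup{(M)} or \textup{(D)}. Let $\varrho(x)\in(0,1]$ be a Lipschitz weight with $H|\nabla\varrho|\le2r_0\varrho$, and set $\zeta\coloneqq\chi\sqrt{\varrho/H}$. Let $\tilde d\in\rH^1(\cN;\bS^2)$ agree with $d$ on $\Gamma_a\cap\del\cN$. Let $W\in\rH^1(\cN)^{3\times3}$ satisfy $|W|\le\pi/H$ in case \textup{(D)} and $W=0$ in case \textup{(M)}, and set
\[
 f\coloneqq|\nabla\tilde d-W|+H\,\bigl|\mdiv W+|W|^2\tilde d\bigr| .
\]
Then, with a constant $C_1$ depending only on $c$,
\[
 \|\zeta(\nabla d-W)\|^2\le C_1\|\zeta f\|^2+C\bigl(1+\|\tau\|^2\bigr).
\]
\end{lem}

\begin{proof}
Let $w\coloneqq d-\tilde d$ and $A\coloneqq\|\nabla(\zeta w)\|$. The Poincar\'e inequality in $z$ gives $\|\zeta w/H\|\le A$, and $\|\zeta w/H\|\le A/\pi$ in case (D). Since $|\nabla\zeta|\le2r_0\zeta/H+C$ and $|w|\le2$, we also have $\||\nabla\zeta|w\|\le2r_0A+C$. We test \eqref{eq:tension} with $\zeta^2w$, subtract $\int W:\nabla(\zeta^2w)=-\int\mdiv W\cdot\zeta^2w$, and use $d\cdot w=-\tilde d\cdot w=|w|^2/2$. The result is
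\begin{align*}
 A^2\le{}&\int|\nabla\zeta|^2|w|^2+\frac12\int\bigl(|\nabla d|^2+|W|^2\bigr)\zeta^2|w|^2\\
 &+\int|\tau|\zeta^2|w|+\int f\Bigl(|\nabla(\zeta^2w)|+\frac{\zeta^2|w|}{H}\Bigr).
\end{align*}
By \eqref{eq:hardy} and the bound for $W$, the second term is at most $(1-c/4)A^2+C\int|\tau|\zeta^2|w|$. Moreover, $\int|\tau|\zeta^2|w|\le\|\tau\|A$, and the last term is at most $\|\zeta f\|(3A+C)$. If $r_0$ is small in terms of $c$, we can absorb all terms containing $A$. The assertion follows from $\|\zeta(\nabla d-W)\|\le A+\||\nabla\zeta|w\|+\|\zeta f\|$.
\end{proof}

In the sequel, $\zeta_1\coloneqq\chi/\sqrt H$ is the weight corresponding to $\varrho=1$.

\begin{lem}\label{lem:force}
In all three cases,
\[
 \Bigl|\cE[\varphi^e]-\frac12\bigl(\|\zeta_1\del_zd\|^2-\|\zeta_1\nabla_xd\|^2\bigr)\Bigr|\le\frac1{20}\|\zeta_1\nabla d\|^2+C\bigl(1+\|\tau\|^2\bigr).
\]
\end{lem}

\begin{proof}
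The field $Y\coloneqq\chi^2(\varphi^e-se)$ vanishes on $\del\cF$, and $|Y|\lesssim\zeta_1$ by \eqref{eq:phi}. Thus \eqref{eq:rellich} gives $|\int\rT:\nabla Y|\lesssim\|\tau\|\|\zeta_1\nabla d\|$. Furthermore, $\nabla(\varphi^e-Y)=\chi^2e\otimes\nabla s+O(1)$, and
\[
 \rT:(e\otimes\nabla s)=\frac{|\del_zd|^2-|\nabla_xd|^2}{2H}+\del_zd\cdot(\nabla_xs\cdot\nabla_x)d .
\]
The last term is bounded by $r_0|\nabla d|^2/H$, and $r_0\le1/40$.
\end{proof}

\section{Proof of the absence of collisions}\label{sec:nocoll}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K\coloneqq1$ in the situation of (a) and $K\coloneqq L$ in the situation of (b). We claim that for almost every $t$ with $\delta(t)<\delta_*$,
\begin{equation}\label{eq:lower}
 \cE[\varphi^e]\ge-C\bigl(K+\|\tau\|^2\bigr).
\end{equation}

In case (N), we use \eqref{eq:hardy} with $\psi=\zeta_1$. By \eqref{eq:basic}, both $\|\nabla\zeta_1\|^2$ and $\|\zeta_1^2\|^2$ are $O(L)$. Hence $\|\zeta_1\nabla d\|^2\lesssim L+\|\tau\|^2$, and Lemma~\ref{lem:force} yields \eqref{eq:lower}.

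In the other two cases, we extend each anchoring map to $\cN$ as follows. At distance $y$ from the surface, we mollify the map at scale $y$ and normalize the result. The extension $G$ takes its values in $\bS^2_c$, since the cone over this set is convex. In the situation of (a), we have $|\nabla G|\lesssim y^{\alpha-1}$, where we may assume $\alpha<1$, so
\[
 \|\zeta_1\nabla G\|^2\lesssim\int_{r<r_0}H^{2\alpha-2}\rd x\lesssim1 .
\]
For point defects $P_i$ with horizontal coordinates $x_i$, we have $|\nabla G|\lesssim\sum_i(|x-x_i|+y)^{-1}$, so
\[
 \|\zeta_1\nabla G\|^2\lesssim\sum_i\int_{r<r_0}\frac{\rd x}{|x-x_i|\,(|x-x_i|+\delta)}\lesssim L .
\]
Thus $\|\zeta_1\nabla G\|^2\lesssim K$ in both situations. We write $G_\cO$ and $G_\cS$ for the two extensions.

In case (M), Lemma~\ref{lem:comp} with $\tilde d=G_\cS$ gives $\|\zeta_1\nabla d\|^2\lesssim K+\|\tau\|^2$, and \eqref{eq:lower} follows from Lemma~\ref{lem:force}.

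In case (D), let $\mathsf g(v_0,v_1,s)$, $s\in[0,1]$, be the shortest geodesic from $v_0\in\bS^2_c$ to $v_1\in\bS^2_c$. It is smooth in all variables, and it satisfies $|\mathsf g_s|\le\pi-2\arcsin c$ and $\mathsf g_{ss}=-|\mathsf g_s|^2\mathsf g$. We choose
\[
 \tilde d\coloneqq\mathsf g(G_\cO,G_\cS,s),\qquad W\coloneqq\mathsf g_s(G_\cO,G_\cS,s)\otimes\nabla s .
\]
For small $r_0$, we have $|W|\le\pi/H$ and $|W_x|\le|W_z|/4$, where $W_x$ and $W_z$ denote the parts of $W$ belonging to $\nabla_xs$ and $\del_zs$. Since $|\Delta s|\lesssim1/H$, the geodesic equation gives $f\lesssim1+|\nabla G_\cO|+|\nabla G_\cS|$. By Lemma~\ref{lem:comp}, we get $\|\zeta_1(\nabla d-W)\|^2\lesssim K+\|\tau\|^2$. On the other hand, Lemma~\ref{lem:force} shows that
\begin{align*}
 \cE[\varphi^e]+C\bigl(1+\|\tau\|^2\bigr)&\ge\tfrac9{20}\|\zeta_1\del_zd\|^2-\tfrac{11}{20}\|\zeta_1\nabla_xd\|^2\\
 &\ge\bigl(\tfrac9{40}-\tfrac{11}{160}\bigr)\|\zeta_1W_z\|^2-2\|\zeta_1(\nabla d-W)\|^2 .
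\end{align*}
This completes the proof of \eqref{eq:lower}.

By \eqref{eq:Lambda} and \eqref{eq:lower}, we have $\Lambda'\le CK+C\Lambda\cD$ on every maximal interval on which $\delta<\delta_*$. At the left endpoint of such an interval, $\delta$ equals $\delta_*$ or $\delta(0)$. Since $\int_0^T\cD\le\rE_0$, Gronwall's inequality yields $L\lesssim1+t$ if $K=1$, and $L\lesssim\exp(Ct)$ if $K=L$.
\end{proof}

\section{Proof of the collision results}\label{sec:coll}

We first determine the force and the torque produced by the anchoring \eqref{eq:gA}, and we then deduce Theorem~\ref{thm:A}. The last subsection treats the anchored wall.

\subsection{The attraction by a free wall}

Consider case (M) with the anchoring \eqref{eq:gA}, at a time as in Section~\ref{sec:elastic}. Suppose that $P$ is close to the wall. Then $P$ lies on the upper boundary of $\cN$. We denote its horizontal coordinate by $b$ and set
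\[
 H_b\coloneqq H(b)\approx\delta+|b|^2\approx\dist(P,\del\cO),\qquad K\coloneqq H_b^{-8/15},\qquad F\coloneqq\int_{\del\cO}\chi^2\sigma\rd x\ge0,
\]
where the wall below the neck is parametrized by $x$.

\begin{lem}\label{lem:attr}
If $H_b$ is sufficiently small, then
\begin{align}
 K&\lesssim F+1+\|\tau\|^2,\label{eq:KF}\\
 |\cE[\varphi^e]+F|&\le F/10+C\bigl(1+\|\tau\|^2\bigr),\label{eq:normal}\\
 \cE[\varphi^a]&=-\mu\bigl(1+O(H_b)\bigr)F\,a\cdot b+O\bigl(1+\|\tau\|^2\bigr),\label{eq:torque}
\end{align}
where the factor $1+O(H_b)$ does not depend on $a$.
\end{lem}

\begin{proof}
\emph{Step 1: Upper bounds.}
For $X\in\cF$, let $y\coloneqq|X-h|-1$, and let $\rho$ be the distance from $P$ to the point of $\del\cS$ nearest to $X$. With a smooth cut-off $\psi$ which equals one near zero and vanishes on $[1,\infty)$, we extend the anchoring by
\begin{equation}\label{eq:extA}
 G\coloneqq d\bigl[\eps\rho^{1/10}\sin(\rho^{-1/2})\,\psi(y\rho^{-3/2})\bigr],\qquad|\nabla G|\lesssim\eps\rho^{-7/5}\mathbf 1_{\{y\le\rho^{3/2}\}} .
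\end{equation}
In $\cN\cap\{y\le\rho^{3/2}\}$, we have $\rho\approx|x-b|$. Therefore,
\[
 \frac1H\int|\nabla G|^2\rd z\lesssim|x-b|^{-14/5}\min\bigl\{1,|x-b|^{3/2}/H\bigr\}.
\]
Let $\rho_c\coloneqq H_b^{2/3}$. Since $\sqrt H$ is uniformly Lipschitz and $\rho_c=o(\sqrt{H_b})$, we have $H\approx H_b$ wherever $|x-b|$ is at most a fixed multiple of $\rho_c$. The weight $\varrho\coloneqq|x-b|+H_b/r_0$ is admissible in Lemma~\ref{lem:comp}, because $H\le2r_0\varrho$. Splitting the integrals at $|x-b|=\rho_c$, we find
\[
 \|\zeta_1\nabla G\|^2\lesssim\rho_c^{-4/5}=K,\qquad\|\sqrt\varrho\,\zeta_1\nabla G\|^2\lesssim1+\rho_cK\lesssim1 .
\]
Lemma~\ref{lem:comp} with $\tilde d=G$ now gives
\begin{equation}\label{eq:upper}
 \|\zeta_1\nabla d\|^2\lesssim K+\|\tau\|^2,\qquad\|\sqrt\varrho\,\zeta_1\nabla d\|^2\lesssim1+\|\tau\|^2 .
\end{equation}
We apply \eqref{eq:rellich} to $Y=\chi^2\varrho(1-s)e$, which satisfies $|\nabla Y|\lesssim\varrho\zeta_1^2+1$, and to $Y=(1-\chi^2)(1-\varpi)X$, whose gradient is uniformly bounded. By \eqref{eq:upper}, this yields
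\begin{equation}\label{eq:moment}
 \int_{\del\cO}\chi^2\sigma\,|x-b|\rd x+\int_{\del\cO}(1-\chi^2)\sigma\rd\Gamma\lesssim1+\|\tau\|^2 .
\end{equation}

\emph{Step 2: The lower bound.}
The angle $\theta\coloneqq\arctan(d_1/d_3)$ satisfies $|\nabla\theta|\lesssim|\nabla d|$. Let $\theta^-(x)$ and $\theta^+(x)$ be its traces on the wall and on the body. Then $\theta^+=\eps\rho^{1/10}\sin(\rho^{-1/2})$, where $\rho=\rho(x)$ is now the distance from $P$ to the point of $\del\cS$ above $x$. Let $\lambda\coloneqq N\rho_c$, with a large constant $N$ to be chosen. For $H_b$ small in terms of $N$, we have $H\approx H_b$ and $\chi=1$ on $\mathcal A\coloneqq\{\lambda<\rho<2\lambda\}$, so \eqref{eq:upper} gives
\[
 \|\theta^+-\theta^-\|_{\rL^2(\mathcal A)}\lesssim H_b\bigl(K^{1/2}+\|\tau\|\bigr).
\]
Fix a nonnegative $\phi\in\rC_c^\infty(1,2)$, $\phi\ne0$, and consider the planar field $\Xi\coloneqq\phi(\rho/\lambda)\cos(\rho^{-1/2})\nabla\rho$. It satisfies $\|\Xi\|\lesssim\lambda$ and $\|\mdiv\Xi\|\lesssim\lambda^{-1/2}$. Since
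\[
 \nabla\theta^+=\bigl(-\tfrac\eps2\rho^{-7/5}\cos(\rho^{-1/2})+O(\rho^{-9/10})\bigr)\nabla\rho ,
\]
we obtain, with constants independent of $N$,
\begin{align*}
 \lambda^{3/5}\lesssim\Bigl|\int\nabla\theta^+\cdot\Xi\rd x\Bigr|&\le\Bigl|\int\nabla\theta^-\cdot\Xi\rd x\Bigr|+\Bigl|\int(\theta^+-\theta^-)\mdiv\Xi\rd x\Bigr|\\
 &\lesssim\lambda F^{1/2}+\lambda^{-1/2}H_b\bigl(K^{1/2}+\|\tau\|\bigr).
\end{align*}
As $\lambda^{-1/2}H_bK^{1/2}=N^{-11/10}\lambda^{3/5}$, this term is absorbed for large $N$. Dividing by $\lambda$, we arrive at \eqref{eq:KF}.

\emph{Step 3: Force and torque.}
The tensor $\rT$ is symmetric, and $\varphi-\xi$ vanishes on $\del\cS$. Hence \eqref{eq:rellich} gives
\[
 \cE[\varphi]=\int_\cF\rT:\nabla(\varphi-\xi)=\int_{\del\cO}\sigma\,\xi\cdot\nu\rd\Gamma-\int_\cF\tau\cdot((\varphi-\xi)\cdot\nabla)d .
\]
For $\xi=e$, we have $e\cdot\nu\rd\Gamma=-\mathrm dx$ below the neck, and the last integral is $O(\|\tau\|(1+\|\zeta_1\nabla d\|))$ by \eqref{eq:phi}. Thus \eqref{eq:normal} follows from \eqref{eq:upper}, \eqref{eq:moment}, \eqref{eq:KF} and Young's inequality.

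For $\xi=\xi^a$, the last integral is $O(\|\tau\|)$. Rotations about the center $(0,R)$ of $\cO$ are tangent to the wall, so on $\del\cO$,
\[
 \xi^a\cdot\nu=\xi^a(0,R)\cdot\frac xR=\Bigl(-\mu+\frac{3+\mu}{4R}\,\delta\Bigr)a\cdot x .
\]
Below the neck, $x\rd\Gamma=\bigl((1+O(|b|^2))b+O(|x-b|)\bigr)\rd x$. Now \eqref{eq:torque} follows from \eqref{eq:moment}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Complete $n_0$ to an orthonormal basis by two vectors, and let $m_1$, $m_2$ and $n$ be the images of these two vectors and of $n_0$ under $Q(t)$. We apply Proposition~\ref{prop:balance} to $m_1$ and $m_2$ and collect the resulting quantities in the vectors $p=(p_1,p_2)$ and $Z=(Z_1,Z_2)$. Since $b=n-(n\cdot e)e$ and $n\cdot e<0$, we have
\[
 |p|=|b|,\qquad a_i\cdot b=p_i\sqrt{1-|p|^2}.
\]
Let $\eta_1$ be a small constant depending on $M$, and let $I=[0,t_1)$ be the maximal subinterval of $[0,T)$ on which $H_b<\eta_1$. Then $K$ is as large as we wish on $I$. By \eqref{eq:Lambda}, \eqref{eq:KF} and \eqref{eq:normal}, there is $c_1>0$ such that
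\begin{equation}\label{eq:odeL}
 \Lambda'\ge c_1K-C\Lambda\cD\qquad\text{on }I .
\end{equation}

Next, we insert \eqref{eq:Lambda}, \eqref{eq:normal} and \eqref{eq:torque} into \eqref{eq:Z}. The term $p\Lambda'$ contributes at most $\frac{11}{10}c_0F$ in the direction of $p$. The torque contributes $-2c_0(1+O(H_b))Fp$, because $\mu^2/(3\pi)=2c_0$. Using also $L|p|\lesssim1+|Z|$, we get
\[
 Z'=-\omega Fp+O\bigl(1+(1+|Z|)\cD\bigr),\qquad\omega=\omega(t)\ge c_0/2 .
\]
Since $Z=Lp+O(1)$, there is $C_2\ge1$ such that $|Z|\ge C_2$ implies $Z\cdot p\ge|Z||p|/2$ and $|p|\ge1/L\ge\sqrt\delta$. In this case, $H_b\approx|p|^2$, and hence $|p|K\approx H_b^{-1/30}$ is large. By \eqref{eq:KF}, we conclude that for small $\eta_1$,
\begin{equation}\label{eq:odeZ}
 |Z|'\le-1+C|Z|\cD\qquad\text{whenever }|Z|\ge C_2 .
\end{equation}

Let $\Theta(t)\coloneqq\exp(C\int_0^t\cD)$, with the larger of the constants in \eqref{eq:odeL} and \eqref{eq:odeZ}. By the energy inequality, $1\le\Theta\le\exp(CM)$. We infer that on $I$,
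\begin{equation}\label{eq:integrated}
 (\Theta\Lambda)'\ge c_1K,\qquad\frac{|Z(t)|}{\Theta(t)}\le\max\bigl\{C_2,\ |Z(0)|-t\exp(-CM)\bigr\}.
\end{equation}
In particular, $L(t)\gtrsim L(0)$ and $|p(t)|\lesssim|p(0)|+1/L(0)$. Therefore $H_b\le\eta_1/2$ on $I$ if $\eta$ is small enough, and this shows that $I=[0,T)$.

By \eqref{eq:integrated}, there is a time $t_0\lesssim L(0)$ after which $|Z|\lesssim1$. For $t_0\le t<T$, we thus have $H_b\lesssim\delta+L^{-2}\lesssim L^{-2}$, and consequently
\[
 (\Theta\Lambda)'\gtrsim L^{16/15}\gtrsim(\Theta\Lambda)^{16/15}.
\]
Since $\Theta\Lambda$ is at least one and is finite on $[0,T)$, it follows that $T-t_0\lesssim1$. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

We choose $\chi_0$ with support in $\{r<r_0/2\}$. As long as $\delta<\delta_*$, the vector $e$ is the one from Section~\ref{sec:hydro}, and the director equals $d[\vartheta(r)]$ on both the lower and the upper boundary of $\cN$. With $\psi$ as in \eqref{eq:extA}, the function
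\[
 \theta_\delta\coloneqq\vartheta(r)\Bigl[\psi\Bigl(\frac{4(z-\gamma_0)}{\mu r^2}\Bigr)+\psi\Bigl(\frac{4(\delta+\gamma_1-z)}{\mu r^2}\Bigr)\Bigr],
\]
extended by zero to $\cF$, has these boundary angles, because $H\ge\mu r^2/2$. Its gradient is $O(\eps|\log r|^\beta/r)$ and is supported in two layers of thickness $O(r^2)$. Hence
\begin{equation}\label{eq:layers}
 \int|\nabla\theta_\delta|^2\rd z\lesssim\eps^2|\log r|^{2\beta},
\end{equation}
and $d[\theta_\delta]$ has energy $O(\eps^2)$ uniformly in $\delta$.

Let $\phi$ be a smooth function of $r/\sqrt\delta$ which vanishes for $r\le\sqrt\delta$ and equals one for $r\ge2\sqrt\delta$. We apply Lemma~\ref{lem:comp} with
\[
 \varrho=1,\qquad\tilde d\coloneqq d[\phi\vartheta+(1-\phi)\theta_\delta],\qquad W\coloneqq\nabla\bigl(d[\phi\vartheta]\bigr).
\]
On the support of $W$, we have $H\le2r^2$, so $|W|\le\pi/H$ for small $\eps$. For $r\le2\sqrt\delta$, we have $f\lesssim|\nabla\theta_\delta|+L^\beta/\sqrt\delta$. By \eqref{eq:layers}, this region contributes $O(L^{2\beta})$ to $\|\zeta_1f\|^2$. For $r\ge2\sqrt\delta$,
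\[
 f=H|\Delta\vartheta|\le2\eps\kappa^2\frac{|\log r|^\beta}{r}+C|\log r|^\beta,\qquad\vartheta'=-\eps\kappa\frac{|\log r|^\beta}{r}\cos\frac\kappa r+O\bigl(|\log r|^\beta\bigr).
\]
The mean of $\cos^2(\kappa/r)$ over $(r,2r)$ tends to $1/2$ as $r\to0$. Hence there are $c_2,c_3>0$, depending only on $\beta$, such that
\[
 \|\zeta_1W\|^2\ge c_2\eps^2\kappa^2L^{1+2\beta}-C,\qquad\|\zeta_1f\|^2\le c_3\eps^2\kappa^4L^{1+2\beta}+CL^{2\beta}.
\]
Since $d[\phi\vartheta]$ does not depend on $z$, Lemma~\ref{lem:force} gives
\[
 \cE[\varphi^e]\le-\tfrac9{40}\|\zeta_1W\|^2+\|\zeta_1(\nabla d-W)\|^2+C\bigl(1+\|\tau\|^2\bigr).
\]
We fix $\kappa$ such that $C_1c_3\kappa^2\le c_2/10$. By Lemma~\ref{lem:comp} and \eqref{eq:Lambda}, there is $c_4>0$ such that $\Lambda'\ge c_4\Lambda^{1+2\beta}-C\Lambda\cD$ as long as $\delta$ is small. With $\Theta$ defined as before, this reads
\[
 (\Theta\Lambda)'\gtrsim(\Theta\Lambda)^{1+2\beta}.
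\]
In particular, $L(t)\gtrsim L(0)$, so $\delta$ stays small on $[0,T)$ if $\eta$ is small. Integration yields (a) and (b).

Finally, we apply Proposition~\ref{prop:ex} to the axially symmetric data $Q(0)=\Id$, $h(0)=-(R-1-\delta(0))e$, $u_0=0$ and $d_0=d[\theta_{\delta(0)}]$. For $\beta>0$, the resulting solution collides by (a). For $\beta=0$, the anchoring has point defects, so the solution exists on $[0,\infty)$ by Theorem~\ref{thm:B}. \qed

\section{Existence of weak solutions}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
For $d=d[\theta]$, we have $\nabla d\odot\nabla d=\nabla\theta\otimes\nabla\theta$ and $|\tau|=|\Delta\theta|$, and the director equation becomes $\del_t\theta+u\cdot\nabla\theta=\Delta\theta$. Let $d_0=d[\theta_0]$ with $|\theta_0|\le\arccos c$. We use a Galerkin method after a change of variables in the spirit of Inoue and Wakimoto \cite{IW}.

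\emph{Step 1: The approximate problem.}
For configurations $\mathsf q=(h,Q)$ near $\mathsf q(0)$, choose a smooth family of volume-preserving diffeomorphisms $\Phi_{\mathsf q}$ of $\overline\cO$, with $\Phi_{\mathsf q(0)}=\Id$. We require that they equal the identity near $\del\cO$, and that near $\cS(0)$ they equal the rigid motion from $\mathsf q(0)$ to $\mathsf q$. Time-one flows of solenoidal cut-offs of rigid fields have these properties. If $\varphi$ is rigid on the body, then its rigid part defines a velocity $\dot{\mathsf q}$, and we set $\mathsf R\varphi\coloneqq(\del_{\mathsf q}\Phi_{\mathsf q}\,\dot{\mathsf q})\circ\Phi_{\mathsf q}^{-1}$. This smooth solenoidal field agrees with $\varphi$ on $\del\cF$.

Choose linearly independent smooth solenoidal fields $v_1,v_2,\dots$, compactly supported in $\cO$ and rigid near $\cS(0)$, whose span is $\rW^{1,4}$-dense among all such fields. Choose also linearly independent smooth functions $w_1,w_2,\dots$ whose span is dense in the space of $\rH^1(\cF(0))$-functions vanishing on $\Gamma_a$. For $N\in\mathbb N$, let $\mathcal V$ and $\mathcal W$ be the spans of the fields $(\nabla\Phi_{\mathsf q}v_i)\circ\Phi_{\mathsf q}^{-1}$ and of the functions $w_i\circ\Phi_{\mathsf q}^{-1}$ with $i\le N$. We look for $\mathsf q$, $u\in\mathcal V$ and $\theta\in\theta_0\circ\Phi_{\mathsf q}^{-1}+\mathcal W$ such that $\mathsf q'$ is the rigid part of $u$ and
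\begin{align*}
 \int_\cF(\del_t\theta+u\cdot\nabla\theta-\mathsf t)\,w&=0,\\
 \int_\cO\bigl(\del_tu+(u\cdot\nabla)u\bigr)\cdot\varphi+\nabla u:\nabla\varphi&=\int_\cF\rT:\nabla\mathsf R\varphi-\int_\cF\mathsf t\,(\varphi-\mathsf R\varphi)\cdot\nabla\theta
\end{align*}
for all $w\in\mathcal W$ and $\varphi\in\mathcal V$. Here $\rT=\nabla\theta\otimes\nabla\theta-\frac12|\nabla\theta|^2\Id$, and $\mathsf t\in\mathcal W$ is defined by $\int\mathsf tw=-\int\nabla\theta\cdot\nabla w$ for $w\in\mathcal W$. Initially, $\theta=\theta_0$, and $u$ is the $\rL^2$-projection of $u_0$ onto $\mathcal V$. This is a system of ordinary differential equations with smooth coefficients.

Since $\del_t\theta+\mathsf Ru\cdot\nabla\theta\in\mathcal W$, the change of variables and the first equation with $w=\mathsf t$ give
\[
 \frac{\mathrm d}{\mathrm dt}\frac12\int_\cF|\nabla\theta|^2=-\|\mathsf t\|^2+\int_\cF\mathsf t\,(u-\mathsf Ru)\cdot\nabla\theta-\int_\cF\rT:\nabla\mathsf Ru .
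\]
Adding the second equation with $\varphi=u$, we get $\rE'+\|\nabla u\|^2+\|\mathsf t\|^2=0$. In particular, $|\mathsf q'|$ is bounded. Thus the solutions exist on an interval whose length is bounded from below in terms of $\delta(0)$ and $\rE_0$, uniformly in $N$.

\emph{Step 2: The limit $N\to\infty$.}
Along a subsequence, the configurations converge uniformly, and the pull-backs of $u$, $\theta$ and $\mathsf t$ converge weakly in the energy spaces. By the two equations, the scalar products of $u$ and $\theta$ with each fixed basis element are equicontinuous in time. Together with the $\rH^1$-bounds, this yields the strong convergence of $u$ and $\theta$ in $\rL^2$ of space-time. The limit of $\mathsf t$ is $\Delta\theta$, with the Neumann condition on the free boundary in the weak sense. Taking $w=\theta-\theta_0\circ\Phi_{\mathsf q}^{-1}$ in the definition of $\mathsf t$, we see that the space-time $\rL^2$-norms of $\nabla\theta$ converge. Hence $\nabla\theta$ converges strongly, and we may pass to the limit in all terms.

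A truncation as in Remark~\ref{rem:classes} shows that $|\theta|\le\arccos c$ in the limit. By \eqref{eq:rellich} with $Y=\varphi-\mathsf R\varphi$, the right-hand side of the momentum equation equals $\cE[\varphi]$. Now \eqref{eq:momentum} follows by density, and the energy inequality follows by lower semicontinuity.

\emph{Step 3: Continuation and symmetry.}
We restart the construction at times at which the energy inequality holds. The length of the steps is bounded from below as long as $\delta$ is, and $\delta$ is Lipschitz. Thus the solution either exists on $[0,\infty)$ or collides.

For axially symmetric data, we only use translations along the axis, diffeomorphisms $\Phi_{\mathsf q}$ commuting with the symmetry group, and invariant basis elements. The limit is then invariant. It satisfies the equations for invariant test functions, and hence for all test functions by averaging over the group.
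\end{proof}

\end{document}
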